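# A Short Proof of the Theorems of Greenberg and Vatsal

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $p$ be an odd prime, and let $E$ be a modular elliptic curve over $\mathbb Q$ whose reduction at $p$ is good and ordinary. Over the cyclotomic $\mathbb Z_p$-extension $\mathbb Q_\infty=\bigcup\mathbb Q_n$ the curve has two pairs of Iwasawa invariants, one from its Selmer group and one from its $p$-adic L-function. The two main theorems of Greenberg and Vatsal [GV00] compare these pairs. We give a proof of both theorems which uses no Hecke algebras and no periods other than Néron periods.

We first recall the invariants. Fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $\overline{\mathbb Q}_p$, and normalize the valuation by $v(p)=1$. Put $\Gamma=\operatorname{Gal}(\mathbb Q_\infty/\mathbb Q)$ and $\Lambda=\mathbb Z_p[[\Gamma]]=\mathbb Z_p[[T]]$. Then $\mu_E^{\rm alg}$ and $\lambda_E^{\rm alg}$ are the invariants of the $\Lambda$-module dual to the $p$-primary Selmer group $\operatorname{Sel}_E(\mathbb Q_\infty)_p$. This module is torsion with $\mu_E^{\rm alg}=0$ exactly when the Selmer group has finite $p$-torsion. In that case $\lambda_E^{\rm alg}$ is the $\mathbb Z_p$-corank of the Selmer group.

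Throughout, $\rho$ is a nontrivial character of $\Gamma$ of finite order, regarded as an even Dirichlet character of conductor $p^m$. We put $e_m=(p-1)p^{m-2}$. The $p$-adic L-function of [MSD74] is the element of $\Lambda\otimes\mathbb Q$ whose value at $\rho$ is $\alpha_p^{-m}\tau(\rho^{-1})L(E,\rho,1)/\Omega_E$. Here $\alpha_p$ is the unit root of Frobenius, $\tau$ is the Gauss sum, and $\Omega_E$ is the real Néron period. By Weierstrass preparation, its invariants are determined by

$$v\bigl(\tau(\rho^{-1})L(E,\rho,1)/\Omega_E\bigr)=\mu_E^{\rm anal}+\lambda_E^{\rm anal}/e_m\qquad(m\gg0).\tag{1}$$

The following are Theorems 1.3 and 1.4 of [GV00]. All curves in them are modular, with good ordinary reduction at the odd prime $p$.

**Theorem (1.1)** *Suppose that $E[p]$ has a $G_{\mathbb Q}$-stable line which is ramified at $p$ and even, or unramified at $p$ and odd. Then $\mu_E^{\rm alg}=\mu_E^{\rm anal}=0$ and $\lambda_E^{\rm alg}=\lambda_E^{\rm anal}$.*

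**Theorem (1.2)** *Suppose that $E_1[p]$ and $E_2[p]$ are isomorphic irreducible $G_{\mathbb Q}$-modules. If $\mu^{\rm alg}=\mu^{\rm anal}=0$ and $\lambda^{\rm alg}=\lambda^{\rm anal}$ for $E_1$, then the same is true for $E_2$.*

From now on, $E$ denotes a curve occurring in one of these theorems. In Theorem (1.1), the composition factors of $E[p]$ are $\Phi=C[p]$ and $\Psi=D[p]$, where

$$C=\mu_{p^\infty}\otimes\psi^{-1},\qquad D=(\mathbb Q_p/\mathbb Z_p)\otimes\psi,$$

and $\psi$ is an odd Dirichlet character with values in $\mathbb Z_p^\times$ and conductor $F$ prime to $p$.

Fix an integer $N\ge5$, prime to $p$ and divisible by the conductors of the curves, and also by $F$ in the case of Theorem (1.1). Consider an L-series with Euler factors $P_\ell(\ell^{-s})^{-1}$, where $P_\ell(X)=\prod(1-\alpha X)\in\mathbb Z_p[X]$. Let $d_\ell$ be the number of $\alpha$ with $v(\alpha-\ell)>0$, let $s_\ell$ be the number of primes of $\mathbb Q_\infty$ above $\ell$, and put $\sigma=\sum_{\ell\mid N}s_\ell d_\ell$. Since $v(1-\rho(\ell))=s_\ell/e_m$ for large $m$, we have

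$$v\Bigl(\prod_{\ell\mid N}P_\ell(\rho(\ell)/\ell)\Bigr)=\sigma/e_m\qquad(m\gg0).\tag{2}$$

Write $\sigma_E,\sigma_C,\sigma_D$ for the integers attached to $L(E,s)$, $L(\psi^{-1},s-1)$, $L(\psi,s)$.

Like Greenberg and Vatsal, we need classical Iwasawa theory for Theorem (1.1). Let $K$ be the field cut out by $\psi$ and the Teichmüller character $\omega$. Let $Y_\infty$ and $X_\infty$ be the Galois groups over $K\mathbb Q_\infty$ of its maximal abelian pro-$p$ extensions which are, respectively, unramified everywhere and unramified outside $p$.

**Theorem (1.3) (Ferrero–Washington, Mazur–Wiles)** *The components $Y_\infty^{\psi}$ and $X_\infty^{\omega\psi^{-1}}$ are finitely generated $\mathbb Z_p$-modules of the same rank $\lambda_\psi$. Moreover, $v(L(\psi^{-1}\rho,0))=\lambda_\psi/e_m$ for $m\gg0$.*

See [FW79], [MW84], and, for the Kummer duality relating the two modules, [Was97, Chapters 13 and 15].

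We shall prove each of the following assertions for both the algebraic and the analytic invariants. In the situation of Theorem (1.1),

$$\mu_E=0\quad\text{and}\quad\lambda_E+\sigma_E=2\lambda_\psi+\sigma_C+\sigma_D.\tag{3}$$

In the situation of Theorem (1.2),

$$\mu_{E_1}=0\quad\Longrightarrow\quad\mu_{E_2}=0\ \text{ and }\ \lambda_{E_1}+\sigma_{E_1}=\lambda_{E_2}+\sigma_{E_2}.\tag{4}$$

The two theorems follow at once. As an example, take $p=5$ and twist a curve of conductor 11 by an odd quadratic $\psi$. Then $\sigma_E,\sigma_C,\sigma_D$ are all $1$ if $\psi(11)=1$, and all $0$ otherwise, when $N$ is the conductor of the twist. So (3) gives the values $2\lambda_\psi+1$ and $2\lambda_\psi$ found in [GV00].

Here is the outline. Each of the modules $E[p],\Phi,\Psi$ has the property that its minus eigenspace for complex conjugation and its maximal quotient unramified at $p$ have the same dimension. In Section 2 this makes two Euler characteristics cancel, and the Selmer groups are then handled entirely modulo $p$.

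In Section 3 we apply the same property inside a modular Jacobian. A $p$-torsion point there determines a modular symbol modulo $p$, by winding numbers. It also determines a $q$-expansion modulo $p$, by logarithmic differentiation. A dimension count shows that two suitable Galois submodules with proportional $q$-expansions have the same minus eigenspace, and so give the same modular symbol. For (4), both submodules come from elliptic curves. For (3), one comes from a modular unit. The same count shows that the Néron period is the correct normalization.

Several parts of the original proof thereby become unnecessary:

- the freeness theorems for Hecke modules of [Wil95] and [Vat99];
- canonical periods, and their comparison with Néron periods at the old and new levels;
- Stevens' minimal curves and his calculations with Dedekind sums;
- Washington's nonvanishing theorem for the Eisenstein cocycle;
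- the twisting argument for Selmer groups, and the theorems on finite $\Lambda$-submodules.

The later treatments of congruences in [EPW06] and [KLP19] also rest on freeness over Hecke algebras. The Eisenstein case is treated in [Hir18] with integral $p$-adic Hodge theory. The main conjecture itself is now known much more generally [BCS25], [CGS25], [KY24], by much deeper methods involving Euler systems.

Many of the ideas used here are not new. The strategy of removing Euler factors, and the formulas (3) and (4), are due to Greenberg and Vatsal. The corank calculations follow Greenberg [Gre89], [Gre99], and Lemma (2.3) is a mod $p$ form of a norm argument found, for instance, in [HM99]. The logarithmic differential of a torsion point is Serre's [Ser58]. Its use with $q$-expansions goes back to Mazur [Maz77] and Wiles [Wil80], and underlies the freeness theorems above. Our treatment of the Manin constant is a variant of Mazur's [Maz78], and the argument on periods of isogenous curves follows [Ste89] and [GV00]. The relation between cuspidal divisors and Eisenstein congruences is due to Mazur [Maz79] and Stevens [Ste82]. The simplification comes from applying these ideas directly to explicit torsion points. We do not discuss the variants in [GV00] for multiplicative reduction or for other eigenforms.

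## 2 Non-primitive Selmer groups modulo $p$

Let $\Sigma$ consist of $\infty$ and the primes dividing $Np$. Call a discrete $p$-primary $\operatorname{Gal}(\mathbb Q_\Sigma/\mathbb Q)$-module $A$ *ordinary* if it has a $G_{\mathbb Q_p}$-stable subgroup $A^0$, on which the inertia group $I_p$ acts by the cyclotomic character $\chi$, such that $A^{\rm et}=A/A^0$ is unramified. An element of $I_p$ with $\chi=-1$ acts on $A$ as an involution with minus eigenspace $A^0$. Hence $A\mapsto A^{\rm et}$ is an exact functor.

The modules $E[p^\infty],C,D$ are ordinary. The letter $M$ will always denote one of $E[p],\Phi,\Psi$. Cartier duality $M\mapsto M^*$ fixes the first of these and exchanges the other two. Writing $M^-$ for the minus eigenspace of complex conjugation, we have in each case

$$\dim M^-=\dim M^{\rm et}.\tag{5}$$

Also $H^0(\mathbb Q,M)=0$. Since $\Gamma$ is pro-$p$, it follows that $H^0(\mathbb Q_\infty,M)=0$.

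Let $I$ be the inertia group of $\mathbb Q_\infty$ at $p$, and put

$$\mathcal H_p(A)=\operatorname{Hom}(I,A^{\rm et})^{\operatorname{Frob}=1},\qquad \mathcal H_N(A)=\bigoplus_{\eta\mid N}H^1(\mathbb Q_{\infty,\eta},A).$$

The functor $\mathcal H_p$ is left exact. By inflation and restriction, $\mathcal H_p(A)$ is the quotient of $H^1(\mathbb Q_{\infty,p},A^{\rm et})$ by $A^{\rm et}/(\operatorname{Frob}-1)A^{\rm et}$. Define

$$S(A)=\ker\bigl(H^1(\mathbb Q_\Sigma/\mathbb Q_\infty,A)\to\mathcal H_p(A)\bigr),\qquad \operatorname{Sel}(A)=\ker\bigl(S(A)\to\mathcal H_N(A)\bigr).$$

For $\eta\mid\ell\ne p$, the group $\operatorname{Gal}(\mathbb Q_\ell^{\rm unr}/\mathbb Q_{\infty,\eta})$ has order prime to $p$, so a class unramified at $\eta$ is trivial there. Since $p\nmid[K:\mathbb Q]$, restriction identifies the groups $\operatorname{Sel}(C)$ and $\operatorname{Sel}(D)$ with the duals of $X_\infty^{\omega\psi^{-1}}$ and $Y_\infty^\psi$.

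For $A=E[p^\infty]$, the local Kummer image is zero away from $p$, and at $p$ it is the image of $H^1(\mathbb Q_{\infty,p},A^0)$ [Gre99, Propositions 2.1 and 2.4]. Also $\operatorname{Frob}-1$ is surjective on $A^{\rm et}$, since $\alpha_p\neq1$. Therefore $\operatorname{Sel}(E[p^\infty])=\operatorname{Sel}_E(\mathbb Q_\infty)_p$.

We use Tate's Euler characteristic formulas and the local and global duality theorems [Mil06, I.2.3, I.2.8, I.4.10, I.5.1].

**Lemma (2.1)** *If $S(M)$ is finite, then $H^2(\mathbb Q_\Sigma/\mathbb Q_\infty,M)=0$, and the map $H^1(\mathbb Q_\Sigma/\mathbb Q_\infty,M)\to\mathcal H_p(M)$ is surjective.*

*Proof.* Write $H^i=H^i(\mathbb Q_\Sigma/\mathbb Q_\infty,M)$. The Hochschild–Serre spectral sequence gives exact sequences

$$0\to H^{i-1}/TH^{i-1}\to H^i(\mathbb Q_\Sigma/\mathbb Q,M)\to H^i[T]\to0 .$$

The middle groups are finite, and vanish for $i\geq3$. Thus each $H^i$ is cofinitely generated over $\mathbb F_p[[T]]$, and $H^2$ is $T$-divisible. The corank of such a module $H$ is $\dim H[T]-\dim H/TH$. So the global Euler characteristic formula gives

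$$\operatorname{corank}H^1=\dim M^-+\operatorname{corank}H^2.$$

Local duality gives $H^2(\mathbb Q_p,M^{\rm et})=0$, because $\mu_p$ is ramified. The corresponding local sequences and the local Euler characteristic formula then show that $H^1(\mathbb Q_{\infty,p},M^{\rm et})$ is $T$-divisible of corank $\dim M^{\rm et}$. The same holds for $\mathcal H_p(M)$, which is its quotient by a finite submodule.

The map $H^1\to\mathcal H_p(M)$ has finite kernel. By (5), both its cokernel and $H^2$ must have corank zero. They are then finite and $T$-divisible, hence zero. ∎

**Corollary (2.2)** *Let $0\to M\to A\to B\to0$ be an exact sequence of ordinary modules with $H^0(\mathbb Q_\infty,B)=0$. Then $0\to S(M)\to S(A)\to S(B)$ is exact. If $S(M)$ is finite, the last map is surjective.*

*Proof.* Map the left exact sequence of global $H^1$'s to the left exact sequence of $\mathcal H_p$'s, and take kernels. The second assertion follows from Lemma (2.1) and the snake lemma. ∎

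**Lemma (2.3)** *If $S(M^*)$ is finite, then $S(M)\to\mathcal H_N(M)$ is surjective.*

*Proof.* Let $S_n(M)$ be the kernel of $H^1(\mathbb Q_\Sigma/\mathbb Q_n,M)\to H^1(\mathbb Q_{n,p},M^{\rm et})$. Since $(M^0)^*=(M^*)^{\rm et}$, the conditions at $p$ for $M$ and $M^*$ are exact annihilators under local duality. By global duality, the image of $S_n(M)$ in $\bigoplus_{w\mid N}H^1(\mathbb Q_{n,w},M)$ is therefore the annihilator of the image of $S_n(M^*)$.

Restriction embeds the groups $S_n(M^*)$ as an increasing chain in the finite group $S(M^*)$. Hence $S_{n+1}(M^*)=\operatorname{res}S_n(M^*)$ for large $n$. A given element of $\mathcal H_N(M)$ comes from a family $x$ of local classes at such a level $n$. For $y\in S_n(M^*)$ we have

$$\langle\operatorname{res}x,\operatorname{res}y\rangle=p\langle x,y\rangle=0.$$

So $\operatorname{res}x$ comes from $S_{n+1}(M)$, which maps into $S(M)$. ∎

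**Proposition (2.4)** *Let $A$ be $E[p^\infty]$, $C$ or $D$, let $\sigma_A$ be the corresponding integer, and put $M=A[p]$. Then $\operatorname{Sel}(A)[p]$ is finite if and only if $S(M)$ is finite. If $S(M)$ and $S(M^*)$ are both finite, then*

$$\dim S(M)=\operatorname{corank}_{\mathbb Z_p}\operatorname{Sel}(A)+\sigma_A.$$

*Proof.* Let $\eta\mid\ell\mid N$. The inertia group $I_\ell$ is an extension of $\mathbb Z_p(1)$ by a group of order prime to $p$. Hence $H^1(I_\ell,A)=A_{I_\ell}(-1)$. This group is divisible, and the eigenvalues of Frobenius on its Tate module are the numbers $\alpha/\ell$, with $\alpha$ as in the introduction. The group $H^1(\mathbb Q_{\infty,\eta},A)$ is the direct summand fixed by the prime-to-$p$ part of Frobenius, and so has corank $d_\ell$. Thus $\mathcal H_N(A)\cong(\mathbb Q_p/\mathbb Z_p)^{\sigma_A}$.

Apply Corollary (2.2) to multiplication by $p$ on $A$. It gives $S(M)=S(A)[p]$, and the first assertion follows. If $S(M)$ is finite, it also shows that $S(A)$ is divisible, of corank $\dim S(M)$.

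If $S(M^*)$ is finite as well, then by Lemma (2.3) the image of $S(A)$ in $\mathcal H_N(A)$ contains the image of $\mathcal H_N(M)$, which is $\mathcal H_N(A)[p]$. A divisible subgroup containing all the $p$-torsion is the whole group. So $S(A)\to\mathcal H_N(A)$ is surjective, and the formula follows. ∎

*Proof of (3) and (4) for the algebraic invariants.* In the situation of Theorem (1.1), Theorem (1.3) and Proposition (2.4) show that $S(\Phi)$ and $S(\Psi)$ are finite, of dimensions $\lambda_\psi+\sigma_C$ and $\lambda_\psi+\sigma_D$. By Corollary (2.2), $\dim S(E[p])$ is their sum, whichever of $\Phi,\Psi$ is a submodule of $E[p]$. Proposition (2.4) for $E[p^\infty]$ now gives (3).

In the situation of Theorem (1.2), we have $S(E_1[p])\cong S(E_2[p])$, and Proposition (2.4) gives (4). ∎

## 3 Congruences for modular symbols

### Torsion points

Let $W$ be the valuation ring of $\mathbb Q_p^{\rm unr}$, and let $k=\overline{\mathbb F}_p$ be its residue field. Let $X$ be a smooth proper curve over $\mathbb Z_{(p)}$ with geometrically connected fibres, and let $J=\operatorname{Pic}^0(X)$. We attach two objects to a point $x\in J[p]=J(\overline{\mathbb Q})[p]$.

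First, represent $x$ by a divisor $\Delta$, and write $p\Delta=\operatorname{div}h$. For a loop $c$ in $X(\mathbb C)$ avoiding $\Delta$, put

$$\langle x,c\rangle=\frac1{2\pi i}\int_c\frac{dh}h\pmod p.$$

The residues of $dh/h$ are divisible by $p$, and $h$ is determined up to $p$-th powers. So this defines a pairing $J[p]\times H_1(X(\mathbb C),\mathbb F_p)\to\mathbb F_p$. If $x$ pairs trivially with every loop, then $h$ has a single-valued $p$-th root, and $x=0$. The two groups have the same order, so the pairing is perfect. Complex conjugation reverses winding numbers, so $\langle\bar x,\bar c\rangle=-\langle x,c\rangle$.

Second, represent the reduction of $x$ by a divisor $\widetilde\Delta$ on $X_k$, write $p\widetilde\Delta=\operatorname{div}\tilde h$, and put

$$\delta(x)=d\tilde h/\tilde h.$$

This is a regular differential on $X_k$, and $\delta$ is additive. It vanishes exactly when $\tilde h$ is a $p$-th power, that is, when $x$ reduces to zero.

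For a nonconstant morphism $\pi$ of such curves, we have $\langle\pi^*x,c\rangle=\langle x,\pi_*c\rangle$ and $\delta(\pi^*x)=\pi^*\delta(x)$.

**Lemma (3.1)** *If $V\subset J[p]$ is an $I_p$-submodule, then $\dim_{\mathbb F_p}\delta(V)$ is the number of trivial composition factors of $V$ as an $I_p$-module.*

*Proof.* The group $\delta(V)$ is isomorphic to the image of $V$ in $J(k)$, on which $I_p$ acts trivially. So we must show that the kernel of reduction has no trivial composition factor.

That kernel lies in the identity component of the finite flat group scheme $J[p]$ over $W$. By taking schematic closures and quotients, we extend each of its composition factors to a connected finite flat group scheme. By [OT70], a group scheme of order $p$ over $W$ has the form $\operatorname{Spec}W[y]/(y^p-ay)$ with $a\mid p$. If it is connected, then $v(a)=1$. Its nonzero points then have valuation $1/(p-1)$, so they are not fixed by $I_p$. ∎

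For $n\ge5$ prime to $p$, we use the model of $X_1(n)$ which classifies embeddings of $\mu_n$ [DI95, §§9.3, 12.3]. It is smooth and proper over $\mathbb Z_{(p)}$, with geometrically connected fibres. Its cusps are disjoint sections over $W$, and the cusp $\infty$ is rational, with formal parameter $q=e^{2\pi iz}$. In particular, functions and differentials on either fibre are determined by their $q$-expansions, and Galois acts on them through the coefficients.

From now on $X=X_1(N^4)$, and $J$ is its Jacobian.

**Proposition (3.2)** *Let $V_1,V_2\subset J[p]$ be $G_{\mathbb Q}$-submodules whose composition factors all occur in $E[p]$. Let $g=q+\sum_{n\geq2}a_nq^n\in k[[q]]$. Suppose that $\delta(V_1)$ and $\delta(V_2)$ are nonzero and contained in $k\cdot g\,dq/q$. Then $V_1^-=V_2^-$, and this space has dimension one.*

*Proof.* Suppose that $t\,g\,dq/q=dh/h$, with $t\in k$ and $h\in k((q))^\times$. Write $h=b_0q^r\prod_{n\geq1}(1-b_nq^n)$. The coefficients of $q$ and $q^p$ give $t=-b_1$ and $ta_p=-b_1^p$. So $t^p=a_pt$, which leaves at most $p$ values for $t$.

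It follows that $\dim\delta(V)=1$ for each of $V=V_1$, $V_2$, $V_1+V_2$. By Lemma (3.1), and by (5) applied to the composition factors of $V$, we have $\dim V^-=\dim\delta(V)$. Thus $V_1^-$, $V_2^-$ and their sum all have dimension one. ∎

The cusps $j/p^m$ with $p\nmid j$ have a common denominator prime to $N$, so they define a single point of $X$ [DS05, Proposition 3.8.3]. The path going vertically from $1/p^m$ to $i\infty$, and then down to $j/p^m$, therefore defines a loop $c_j$ in $X(\mathbb C)$. For $x\in J[p]$, put

$$\Theta(x,\rho)=\sum_{j\in(\mathbb Z/p^m)^\times}\rho^{-1}(j)\langle x,c_j\rangle\ \in\ \overline{\mathbb Z}_p/p\overline{\mathbb Z}_p.$$

Let $g\,dq/q$ be a differential on $X_{\mathbb C}$ whose only poles are at cusps other than $\infty$ and $1/p^m$. Then $g$ decays exponentially at the ends of our vertical paths, and we have Birch's formula

$$\sum_j\rho^{-1}(j)\int_{c_j}g\,\frac{dq}q=2\pi\sum_j\rho^{-1}(j)\int_0^\infty g\Bigl(\frac j{p^m}+iy\Bigr)dy=\tau(\rho^{-1})L(g,\rho,1).\tag{6}$$

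The first equality holds because $\sum\rho^{-1}(j)=0$. The second is the Mellin transform of the twist of $g$ by $\rho$.

### Néron periods

Let $f=\sum a_nq^n$ be the newform of $E$, let $g_E=\sum_{(n,N)=1}a_nq^n$, and let $\omega_E$ be a Néron differential.

**Proposition (3.3)** *There is a $G_{\mathbb Q}$-submodule $V_E\subset J[p]$, whose composition factors occur in $E[p]$, such that $0\ne\delta(V_E)\subset k\cdot g_E\,dq/q$. Moreover, there are a generator $x_E$ of $V_E^-$ and a unit $u_E\in\mathbb Z_{(p)}^\times$ such that, for every $\rho$, the number*

$$u_E\,\tau(\rho^{-1})L(g_E,\rho,1)/\Omega_E$$

*is $p$-integral and reduces to $\Theta(x_E,\rho)$.*

*Proof.* We first show that $v(\Omega_E/\Omega_{E'})=0$ for every curve $E'$ isogenous to $E$. It suffices to consider isogenies of prime degree, and the claim is clear if the degree is not $p$. An isogeny of degree $p$ occurs only in Theorem (1.1). Passing to the dual if necessary, we may suppose that its kernel is $\Psi$. By Lemma (3.1) for the curve $E$, this kernel injects into $E(k)$. So the reduced isogeny is separable, and $\omega_{E'}$ pulls back to a $p$-adic unit times $\omega_E$. On $H_1(\,\cdot\,,\mathbb Z_{(p)})$ the isogeny is injective with cokernel $\Psi$, which is odd. It is therefore an isomorphism on plus parts, and the claim follows.

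By modularity there is a morphism $\pi:X_1(N)\to E$ over $\mathbb Q$, with $\pi(\infty)=0$ and $\pi^*\omega_E=\kappa f\,dq/q$ for some $\kappa\in\mathbb Q^\times$. By the claim, we may replace $E$ by the quotient of $J_1(N)$ by the identity component of $\ker\pi_*$. Then $\pi^*:E\to J_1(N)$ is injective. The Néron mapping property extends $\pi$ over $\mathbb Z_{(p)}$, so $\kappa$ is $p$-integral. By Lemma (3.1),

$$0\neq\delta(\pi^*E[p])=\pi^*\delta(E[p])\subset k\cdot\kappa f\,dq/q.$$

Hence $\kappa$ is a $p$-adic unit.

Write the product of the Euler polynomials of $E$ as

$$\prod_{\ell\mid N}P_\ell(\ell^{-s})=\sum_{t\mid N^2}\beta_t\,t^{-s},\tag{7}$$

so that $g_E(z)=\sum\beta_tf(tz)$. Using the group law of $E$, define $\pi_N:X\to E$ by

$$\pi_N(z)=\sum_{t\mid N^2}[N^2\beta_t/t]\,\pi(tz).$$

This morphism is defined over $\mathbb Q$ and extends over $\mathbb Z_{(p)}$. It satisfies $\pi_N^*\omega_E=N^2\kappa\,g_E\,dq/q$, which is nonzero modulo $p$. Since $\delta(E[p])$ is a nonzero subgroup of $k\cdot\omega_E$, the module $V_E=\pi_N^*E[p]$ has the first required property.

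The period $\Omega_E$ is the least positive real period or twice it. So the map

$$c\longmapsto\frac2{\Omega_E}\operatorname{Re}\int_c\omega_E$$

sends $H_1(E(\mathbb C),\mathbb Z)$ into $\mathbb Z_{(p)}$, and is nonzero modulo $p$. Its reduction is $\langle y,\cdot\,\rangle$ for some nonzero $y\in E[p]$. The map is invariant under conjugation, so $\bar y=-y$. Thus $x_E=\pi_N^*y$ generates $V_E^-$, and

$$\langle x_E,c_j\rangle\equiv\frac{2N^2\kappa}{\Omega_E}\operatorname{Re}\int_{c_j}g_E\,\frac{dq}q\pmod p.$$

In the middle sum of (6), conjugation exchanges the integrals for $j$ and $-j$. Since $\rho$ is even, that sum is unchanged when each integral is replaced by its real part. The last assertion follows, with $u_E=2N^2\kappa$. ∎

### Modular units

Suppose now that $E$ is as in Theorem (1.1). The Eisenstein series

$$G_0=\sum_{d,n\ge1}d\,\psi^{-1}(d)\psi(n)q^{dn}$$

has L-series $L(\psi^{-1},s-1)L(\psi,s)$. In this subsection, let $P_\ell$ denote its Euler polynomials, define $\beta_t$ from them by (7), and put $G(z)=\sum\beta_tG_0(tz)$. Then

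$$G\equiv g_E\pmod p.\tag{8}$$

Indeed, neither L-series has Euler factors at primes dividing $N$, and $a_\ell\equiv\psi(\ell)+\ell\psi^{-1}(\ell)$ at all other primes. For $\ell\neq p$ this is the trace of Frobenius on $E[p]$. For $\ell=p$ it follows from $E[p]^{\rm et}\cong\Psi$.

**Proposition (3.4)** *There is a point $x_G\in J[p]$, on which $G_{\mathbb Q}$ acts by $\psi$, such that $\delta(x_G)=\tau(\psi^{-1})\,g_E\,dq/q\ne0$. For $m\gg0$, the sum $\Theta(x_G,\rho)$ is the reduction of a number of valuation $(2\lambda_\psi+\sigma_C+\sigma_D)/e_m$.*

*Proof.* We recall two facts about the Siegel functions $\mathfrak g_{\mathbf a}$, for $\mathbf a=(\mathbf a_1,\mathbf a_2)\in F^{-1}\mathbb Z^2\smallsetminus\mathbb Z^2$ [KL81, Chapter 2, §1].

- Each $(\mathfrak g_{\mathbf a}/\mathfrak g_{\mathbf a'})^{2F}$ is a modular unit for $\Gamma(F)$, being a quotient of $2F$-th powers of Klein forms.
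- The order of $\mathfrak g_{\mathbf a}$ at a cusp $r/s$, in lowest terms, is a fixed multiple of $B_2(\{\mathbf a_1r+\mathbf a_2s\})$. Here $B_2$ is the second Bernoulli polynomial.

Put $\xi=e^{2\pi i/F}$. For $a,b\in(\mathbb Z/F)^\times$, let $\epsilon_a(d)$ be $\pm1$ if $d\equiv\pm a\pmod F$, and $0$ otherwise. Define

$$u_{a,b}(z)=\prod_{d\geq1}\Bigl(\frac{1-\xi^bq^d}{1-\xi^{-b}q^d}\Bigr)^{2F\epsilon_a(d)}.$$

By the product expansion of the Siegel functions, this is a constant times $(\mathfrak g_{(a/F,\,b/F)}/\mathfrak g_{(a/F,\,-b/F)})^{2F}$ evaluated at $Fz$. So $u_{a,b}(tz)$ is a modular unit on $X$ for each $t\mid N^2$.

This unit has order zero at $\infty$. It also has order zero at $j/p^m$, because the numerator of $Ftj/p^m$ is divisible by $F$, and $B_2(\{y\})=B_2(\{-y\})$. It therefore has a winding number along each loop $c_j$.

Logarithmic differentiation gives

$$d\log u_{a,b}=-2F\sum_{d,n\geq1}\epsilon_a(d)\,d\,(\xi^{bn}-\xi^{-bn})\,q^{dn}\,\frac{dq}q.$$

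Multiply by $\psi^{-1}(ab)$ and sum over $a,b$. Since $\psi$ is odd and primitive, the result is $-8F\tau(\psi^{-1})G_0\,dq/q$. Hence

$$\tau(\psi^{-1})\,G\,\frac{dq}q=\sum_{a,b,t}r_{a,b,t}\;d\log\bigl(u_{a,b}(tz)\bigr),\qquad r_{a,b,t}=-\frac{\beta_t\,\psi^{-1}(ab)}{8Ft}\in\mathbb Z_p.\tag{9}$$

Choose integers $n_{a,b,t}\equiv r_{a,b,t}\pmod p$, and put $u=\prod u_{a,b}(tz)^{n_{a,b,t}}$.

The expansion of $u$ lies in $1+qW[[q]]$, so the divisor of $u$ on $X_W$ has no vertical component. As the cusps are disjoint sections, $u$ and its reduction $\tilde u$ have the same order at each cusp. By (8) and (9),

$$d\tilde u/\tilde u=\tau(\psi^{-1})\,g_E\,dq/q.$$

This differential is nonzero because $p\nmid F$, and it is regular by Proposition (3.3). Its residues are the orders of $u$ modulo $p$, so $\operatorname{div}u=p\Delta$ for some divisor $\Delta$. Let $x_G$ be the class of $\Delta$. Then $\delta(x_G)$ is as stated.

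Let $\theta\in G_{\mathbb Q}$ send $\xi$ to $\xi^w$. It sends $u_{a,b}$ to $u_{a,bw}$, and $r_{a,b/w,t}=\psi(w)r_{a,b,t}$. So $\theta u=u^{\psi(w)}$ modulo $p$-th powers of functions, and $\theta x_G=\psi(w)x_G$.

Finally, integrate (9) along $c_j$ and divide by $2\pi i$. The winding numbers are integers, so the result is $p$-integral and reduces to $\langle x_G,c_j\rangle$. By (6), $\Theta(x_G,\rho)$ is the reduction of

$$\frac{\tau(\psi^{-1})\tau(\rho^{-1})}{2\pi i}\,L(\psi\rho,1)\,L(\psi^{-1}\rho,0)\prod_{\ell\mid N}P_\ell(\rho(\ell)/\ell).$$

The product of the two Gauss sums is $\tau(\psi^{-1}\rho^{-1})$ times a root of unity. The functional equation gives

$$\tau(\psi^{-1}\rho^{-1})L(\psi\rho,1)=\pi i\,L(\psi^{-1}\rho^{-1},0).$$

Theorem (1.3), applied to $\rho$ and $\rho^{-1}$, and formula (2) now give the stated valuation. ∎

### $p$-adic L-functions

*Proof of (3) and (4) for the analytic invariants.* By (1), (2) and Proposition (3.3), for $m\gg0$ the sum $\Theta(x_E,\rho)$ is the reduction of a number of valuation

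$$\mu_E^{\rm anal}+(\lambda_E^{\rm anal}+\sigma_E)/e_m.\tag{10}$$

Note that if two elements of $\overline{\mathbb Z}_p$ are congruent modulo $p$ up to a unit, and one has valuation less than $1$, then their valuations are equal.

In the situation of Theorem (1.1), apply Proposition (3.2) to $V_E$ and $\mathbb F_p\,x_G\cong\Psi$. It shows that $x_E$ and $x_G$ generate the same line. So $\Theta(x_E,\rho)$ and $\Theta(x_G,\rho)$ differ by a unit. By Proposition (3.4), the quantity (10) equals $(2\lambda_\psi+\sigma_C+\sigma_D)/e_m$ for all large $m$. Since $e_m\to\infty$, this proves (3).

In the situation of Theorem (1.2), we have $g_{E_1}\equiv g_{E_2}\pmod p$. As in (8), this follows by comparing Frobenius on $E_i[p]$ for $\ell\nmid Np$, and on $E_i[p]^{\rm et}$ for $\ell=p$. Proposition (3.2), applied to $V_{E_1}$ and $V_{E_2}$, shows that $x_{E_1}$ and $x_{E_2}$ generate the same line. If $\mu_{E_1}^{\rm anal}=0$, then the quantity (10) for $E_1$ is less than $1$ for all large $m$, and so equals the same quantity for $E_2$. This proves (4). ∎

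Together with Section 2, this completes the proofs of Theorems (1.1) and (1.2).

## References

[BCS25] A. Burungale, F. Castella, C. Skinner, *Base change and Iwasawa main conjectures for* $\mathrm{GL}_2$, Int. Math. Res. Not. (2025).

[CGS25] F. Castella, G. Grossi, C. Skinner, *Mazur's main conjecture at Eisenstein primes*, Math. Ann. (2025).

[DI95] F. Diamond, J. Im, *Modular forms and modular curves*, in Seminar on Fermat's Last Theorem, CMS Conf. Proc. 17 (1995).

[DS05] F. Diamond, J. Shurman, *A First Course in Modular Forms*, Springer, 2005.

[EPW06] M. Emerton, R. Pollack, T. Weston, *Variation of Iwasawa invariants in Hida families*, Invent. Math. 163 (2006).

[FW79] B. Ferrero, L. Washington, *The Iwasawa invariant $\mu_p$ vanishes for abelian number fields*, Ann. of Math. 109 (1979).

[Gre89] R. Greenberg, *Iwasawa theory for $p$-adic representations*, Adv. Stud. Pure Math. 17 (1989).

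[Gre99] R. Greenberg, *Iwasawa theory for elliptic curves*, in Lecture Notes in Math. 1716 (1999).

[GV00] R. Greenberg, V. Vatsal, *On the Iwasawa invariants of elliptic curves*, Invent. Math. 142 (2000); arXiv:math/9906215.

[Hir18] Y. Hirano, *Congruences of modular forms and the Iwasawa $\lambda$-invariants*, Bull. Soc. Math. France 146 (2018).

[HM99] Y. Hachimori, K. Matsuno, *An analogue of Kida's formula for the Selmer groups of elliptic curves*, J. Algebraic Geom. 8 (1999).

[KL81] D. Kubert, S. Lang, *Modular Units*, Springer, 1981.

[KLP19] C.-H. Kim, J. Lee, G. Ponsinet, *On the Iwasawa invariants of Kato's zeta elements for modular forms*, arXiv:1909.01764.

[KY24] T. Keller, M. Yin, *On the anticyclotomic Iwasawa theory of newforms at Eisenstein primes of semistable reduction*, preprint, 2024.

[Maz77] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS 47 (1977).

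[Maz78] B. Mazur, *Rational isogenies of prime degree*, Invent. Math. 44 (1978).

[Maz79] B. Mazur, *On the arithmetic of special values of L functions*, Invent. Math. 55 (1979).

[Mil06] J. S. Milne, *Arithmetic Duality Theorems*, 2nd ed., 2006.

[MSD74] B. Mazur, P. Swinnerton-Dyer, *Arithmetic of Weil curves*, Invent. Math. 25 (1974).

[MW84] B. Mazur, A. Wiles, *Class fields of abelian extensions of* $\mathbb Q$, Invent. Math. 76 (1984).

[OT70] F. Oort, J. Tate, *Group schemes of prime order*, Ann. Sci. École Norm. Sup. 3 (1970).

[Ser58] J.-P. Serre, *Sur la topologie des variétés algébriques en caractéristique $p$*, Symposium Internacional de Topología Algebraica, Mexico, 1958.

[Ste82] G. Stevens, *Arithmetic on Modular Curves*, Birkhäuser, 1982.

[Ste89] G. Stevens, *Stickelberger elements and modular parametrizations of elliptic curves*, Invent. Math. 98 (1989).

[Vat99] V. Vatsal, *Canonical periods and congruence formulae*, Duke Math. J. 98 (1999).

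[Was97] L. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.

[Wil80] A. Wiles, *Modular curves and the class group of* $\mathbb Q(\zeta_p)$, Invent. Math. 58 (1980).

[Wil95] A. Wiles, *Modular elliptic curves and Fermat's Last Theorem*, Ann. of Math. 141 (1995).
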